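\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Val}{\mathsf{Val}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Selling to a No-Regret Buyer with Free Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the repeated sale of an item to one buyer, who has a fresh value from a distribution $\D$ in each round and chooses bids with a mean-based learning algorithm. Braverman, Mao, Schneider and Weinberg proved that the seller can collect a $1-\eps$ fraction of the expected welfare without knowing $\D$. We give a simpler proof of their theorem.
\begin{itemize}
\item Each bid in turn receives a free trial of one common length, and afterwards charges a price close to $1$. A single inequality shows that a buyer with value $v$ pays during roughly a $v$ fraction of every period after the first, or longer. The auction is monotone, non-adaptive and independent of $\D$.
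\item The auction has $\lfloor 1/\eps\rfloor$ nonzero bids, where the original prior-independent auction has $\Theta(\eps^{-1}\log(1/\eps))$. Among non-adaptive auctions, this is within one of the minimum possible.
\end{itemize}
\end{abstract}

\section{Introduction}

Consider a buyer who chooses among subscriptions by asking which would have served them best so far. A subscription that has just finished a free trial has an excellent record. The buyer will keep choosing it for a while, even at a price above their value, because a record takes time to wear off.

Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} call such buyers \emph{mean-based}, and show that standard versions of Multiplicative Weights, Follow-the-Perturbed-Leader and EXP3 behave in this way. Their headline theorem~\cite[Theorem 3.1]{BMSW18} says that this behavior costs the buyer nearly everything. If the buyer's expected value per round is $\Val(\D)$, then over $T$ rounds the seller can collect $(1-\eps)\Val(\D)T-o(T)$. Their proof coordinates a sequence of geometrically shrinking trials, each proportional to the time that remains. This suggests a question: \textbf{How much scheduling does a seller need in order to extract the full welfare?}

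It is enough to run trials of a common length $L$ back to back, and to charge a price of about $1$ for each option once its trial is over. Look at an option $s\le L$ rounds after its trial has ended. It has charged at most $s$ in total, and it has delivered at least $L$ more items than any option that is not yet charging. For a buyer with value $v$, it therefore leads all of those options by at least
\[
vL-s.
\]
So the buyer pays until $s$ is about $vL$. This is the value of $L$ items, and the seller collects it after every trial. The formal proof only adds the rounding and the learner's error probability. Our results are as follows.
\begin{enumerate}
\item Equal trials extract $(1-\eps)\Val(\D)T-o(T)$ from every mean-based buyer, using $\lfloor1/\eps\rfloor$ nonzero bids (Theorem~\ref{thm:main}). This is the theorem of~\cite{BMSW18} at full strength, and the proof uses no outside results.
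\item A non-adaptive auction with this guarantee needs at least $1/\eps-1$ nonzero bids (Theorem~\ref{thm:arms}). This is an explicit form of a bound of Deng, Schneider and Sivan~\cite{DSS19a}. It shows that the simple schedule wastes nothing, and is not used in the proof of Theorem~\ref{thm:main}.
\end{enumerate}

Section~\ref{sec:prelim} gives the model. Section~\ref{sec:example} develops the auction on an example and states both theorems, and Section~\ref{sec:conclusion} lists open questions. Complete proofs are in Appendices~\ref{app:main} and~\ref{app:arms}.

\subsection{Related Work}

The closest work is the original proof~\cite[Appendix B]{BMSW18}. Two ideas that we use are taken from it: every option is first closed, then free, then expensive, and the options pass through these stages one after another. Our contribution is the equal-length schedule and its analysis by one comparison. Section~\ref{sec:note} explains which steps this removes. The same paper also designs a learner that resists exploitation and characterizes the revenue obtainable from buyers who never overbid. We do not revisit those separate results; see~\cite{KSS24,Zhao26} for later work on the former.

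Two extensions of the theorem also imply full welfare extraction from one buyer. Deng, Schneider and Sivan~\cite{DSS19a} allow the values to be chosen adversarially, using a number of options polynomial in $1/\eps$. They also prove that $\Omega(1/\eps)$ options are necessary even for stochastic values. Their argument may well give the constant in Theorem~\ref{thm:arms}, for which we claim no priority. Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23} allow several i.i.d.\ buyers. Their auction already has phases of equal length. In each phase it assigns a different option to each value in the support of $\D$, and its analysis shows that each value prefers the option intended for it. It uses setup phases, knowledge of the support, and prices up to twice the largest value. Both papers solve more general problems than the one treated here.

For the manipulation of learners in general games see~\cite{DSS19b}, and for surveys see~\cite{NCEP20,Hartline26}.

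\section{Model and Preliminaries}\label{sec:prelim}

We work in the model of~\cite{BMSW18}. One item is offered in each of $T$ rounds. The buyer's private value $v(t)$ in round $t$ is an independent draw from a finitely supported distribution $\D$ on $[0,1]$.

The seller offers \emph{arms} $0,1,\dots,K$, labelled by bids $0=b_0<b_1<\dots<b_K\le1$. In round $t$, arm $i$ delivers the item with probability $a_{i,t}$ and charges $p_{i,t}\in[0,a_{i,t}b_i]$. Arm $0$ represents staying out, so $a_{0,t}=p_{0,t}=0$. The auction must be \emph{monotone}: both $a_{i,t}$ and $p_{i,t}$ are nondecreasing in $i$. All auctions in this paper are \emph{non-adaptive}, meaning that these numbers are fixed before play begins. We write $I_t$ for the arm that the buyer pulls after seeing $v(t)$.

\subsection{Mean-based learning}

For a buyer with value $v$, the reward of arm $i$ in round $t$ and its cumulative reward are
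\[
r_{i,t}(v)=v\,a_{i,t}-p_{i,t},\qquad \sigma_{i,t}(v)=\sum_{\tau=1}^{t}r_{i,\tau}(v).
\]
The sum runs over all rounds up to $t$, whether or not arm $i$ was pulled. In the same spirit, when we count what an arm has delivered or charged, we count as though it had been pulled every time.

\begin{definition}[Mean-Based Buyer~\cite{BMSW18}]\label{def:mb}
A buyer is \emph{$\gamma$-mean-based} if, for all arms $i,j$, rounds $t$ and values $v$,
\[
\sigma_{j,t}(v)-\sigma_{i,t}(v)>\gamma T\quad\Longrightarrow\quad \Pr[I_t=i\mid v(t)=v]\le\gamma .
\]
The buyer is \emph{mean-based} if this holds with $\gamma=o(1)$ as $T\to\infty$, for fixed $K$ and $\D$.
\end{definition}

For Theorem~\ref{thm:arms} we need one more notion. A buyer has \emph{no regret at each value} if, for every $v$ in the support of $\D$,
\[
\sum_{t=1}^T\E[r_{I_t,t}(v)\mid v(t)=v]\ \ge\ \max_i\sigma_{i,T}(v)-o(T).
\]

\subsection{Welfare and revenue}

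Our benchmark is the \emph{welfare} $\Val(\D)=\E_{v\sim\D}[v]$. We account for revenue one value at a time, through
\[
R(v)=\sum_{t=1}^T\E[p_{I_t,t}\mid v(t)=v].
\]
Since every $v(t)$ has distribution $\D$, the seller's expected revenue is $\E_{v\sim\D}[R(v)]$.

\subsection{A note on the model}

Theorem~\ref{thm:main} assumes nothing about the buyer beyond Definition~\ref{def:mb}, so it covers both bandit and full-information feedback. Some authors end the sum defining $\sigma_{i,t}$ at round $t-1$. Under that convention the lead $vL-s$ becomes $vL-(s-1)$, and the proof goes through unchanged.

\section{An Illustrative Example}\label{sec:example}

For ease of comparison we borrow the example distribution of~\cite{BMSW18}. The value is $1/4$, $1/2$ or $1$, with probabilities $1/2$, $1/4$ and $1/4$, so $\Val(\D)=1/2$. Within the example we let every nonzero price equal $1$, and we suppose that the buyer always pulls an arm of largest cumulative reward. The theorems make neither simplification.

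\subsection{Mean-Based Learning and Equal Trials}

With one nonzero arm, the seller can offer a trial of $T/2$ rounds and then charge $1$. This is the introductory auction of~\cite{BMSW18}, and it earns $T/3$. Its weakness is that no one pays for half of the game.

Now take three nonzero arms. Divide the rounds into four blocks of length $L=T/4$, numbered as a countdown, and give arm $k\ge1$ its trial in block $k$. A dash means no item and no charge.
\begin{center}
\begin{tabular}{c|cccc}
 & block 3 & block 2 & block 1 & block 0\\ \hline
arm 3 & free & price 1 & price 1 & price 1\\
arm 2 & -- & free & price 1 & price 1\\
arm 1 & -- & -- & free & price 1\\
arm 0 & -- & -- & -- & --
\end{tabular}
\end{center}

After $s$ rounds of block $2$, arm $3$ has cumulative reward $v(L+s)-s$, while arms $0$, $1$ and $2$ have at most $vs$. The buyer therefore pays as long as $s<vL$. At value $1/4$ this is the first quarter of the block, at value $1/2$ the first half, and at value $1$ essentially all of it.

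In block $1$ the same calculation puts arm $2$ ahead of arms $0$ and $1$. We need not compare arms $2$ and $3$, because the seller is paid either way. In block $0$ the calculation applies once more, to arm $1$. Up to rounding, a buyer with value $v$ pays at least $3vL$, and the revenue is at least $\frac34\Val(\D)T=3T/8$.

With $K$ nonzero arms, the seller is paid in this way in $K$ of the $K+1$ blocks. This gives the theorem, which is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $K=\lfloor1/\eps\rfloor$. There is a monotone, non-adaptive auction with $K$ nonzero arms, depending only on $\eps$ and $T$, that for every $\D$ and every $\gamma$-mean-based buyer has expected revenue at least
\[
(1-\eps)\Val(\D)T-2K(\gamma T+1).
\]
In particular, it earns at least $(1-\eps)\Val(\D)T-o(T)$ from every mean-based buyer.
\end{theorem}

\subsection{Mean-Based Learning and Fewer Arms}

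Could a more elaborate schedule do better with the same number of arms? In the worst case it cannot. A buyer with a very small value pays on an arm only after that arm has been generous, and a buyer with value $1$ gets to keep the generosity of the best arm. Appendix~\ref{app:arms} balances these two effects.

\begin{theorem}\label{thm:arms}
For every $K\ge1$ and $\eta\in(0,1)$ there is a distribution $\D$ on $\{\eta,1\}$ with the following property. Against a mean-based buyer with no regret at each value, every non-adaptive auction with $K$ nonzero arms has expected revenue at most
\[
\frac{K}{K+1-\eta}\,\Val(\D)T+o(T).
\]
\end{theorem}

Since $\eta$ can be arbitrarily small, guaranteeing a $1-\eps$ fraction of the welfare for all $\D$ requires $K/(K+1)\ge1-\eps$, even if the auction may depend on $\D$. Equivalently, $K\ge\lceil1/\eps\rceil-1$. So Theorem~\ref{thm:main} uses the minimum number of arms when $1/\eps$ is not an integer, and at most one more when it is.

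\subsection{A Note on the Earlier Proof}\label{sec:note}

In~\cite{BMSW18}, each arm is free for a fixed fraction of the time during which it is open. Later arms are open for less time, so the trials shrink geometrically. The analysis defines a paying interval for each arm and each value, and checks that it ends before the next arm starts charging. It then bounds the lead of the arm in two cases, according to whether the next arm has opened. Finally it sums a geometric series and controls the tail, which is the source of the factor $\log(1/\eps)$ in the number of arms.

The example shows that a trial need not be tied to the time remaining, since it is paid for during the very next block. With equal trials, all blocks after the first obey the same estimate, so there are no endpoints to solve for and no series to sum. Counting delivered items treats closed arms, the free arm and arm $0$ together, so there are no cases. Nor do we identify the buyer's favorite arm, as the analysis of~\cite{CWWZ23} does.

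\section{Conclusion and Future Directions}\label{sec:conclusion}

Full welfare extraction from a mean-based buyer follows from one fact: a head start of $L$ items outweighs fewer than $vL$ unit payments. Repeating that head start at regular intervals gives an auction with essentially the fewest possible arms.

Our argument averages payments over a block, which relies on the value having the same distribution in every round. An adversary could instead place positive values only in rounds where they do not pay. Do $O(1/\eps)$ arms suffice for a $1-\eps$ fraction of the welfare in the adversarial model of~\cite{DSS19a}? It would also be interesting to find an equally short proof for several buyers~\cite{CWWZ23}. There the seller must find the buyer with the highest value, so it matters which of the charging arms each buyer pulls.

\appendix

\section{Achieving full welfare with equal trials}\label{app:main}

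\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
Let $\eps\in(0,1)$ and $K=\lfloor1/\eps\rfloor$. There is a monotone, non-adaptive auction with $K$ nonzero arms, depending only on $\eps$ and $T$, that for every $\D$ and every $\gamma$-mean-based buyer has expected revenue at least $(1-\eps)\Val(\D)T-2K(\gamma T+1)$.
\end{theorem}

\begin{proof}
Set $b_1=(1-\eps)(K+1)/K$, which is less than $1$ because $K+1>1/\eps$. Choose any further bids with $b_1<\dots<b_K\le1$. Divide the rounds into consecutive blocks $K,K-1,\dots,0$ of length $L=\lfloor T/(K+1)\rfloor$, appending leftover rounds to block $0$. For $t$ in block $k$, let
\[
(a_{i,t},p_{i,t})=
\begin{cases}
(1,b_i)&\text{if } i>k,\\
(1,0)&\text{if } i=k\ge1,\\
(0,0)&\text{otherwise.}
\end{cases}
\]
Both coordinates are nondecreasing in $i$, we have $p_{i,t}\le a_{i,t}b_i$, and arm $0$ is always $(0,0)$. So the auction is valid.

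Fix a value $v$ and a block $k<K$, and let $t$ be the $s$-th round of that block, where $1\le s\le L$. Through round $t$, arm $k+1$ has delivered $L+s$ items and charged at most $s$, while each arm $i\le k$ has delivered at most $s$ items. Hence
\begin{equation}\label{eq:lead}
\sigma_{k+1,t}(v)-\sigma_{i,t}(v)\ \ge\ v(L+s)-s-vs\ =\ vL-s\qquad\text{for all } i\le k.
\end{equation}
The right side exceeds $\gamma T$ for at least $vL-\gamma T-1$ choices of $s$. In each of those rounds, Definition~\ref{def:mb} gives the arms $0,\dots,k$ total probability at most $K\gamma$, and every other arm charges at least $b_1$. We may assume $K\gamma\le1$, since otherwise the claimed bound is negative. Summing over the $K$ blocks $k<K$ gives
\[
R(v)\ \ge\ (1-K\gamma)\,b_1K\,(vL-\gamma T-1).
\]
Substituting $L\ge T/(K+1)-1$ and $b_1K/(K+1)=1-\eps$, and using $v,b_1\le1$, we get
\[
R(v)\ \ge\ (1-K\gamma)\bigl((1-\eps)vT-K(\gamma T+2)\bigr)\ \ge\ (1-\eps)vT-2K(\gamma T+1).
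\]
Averaging over $v\sim\D$ completes the proof.
\end{proof}

\section{Optimal number of arms}\label{app:arms}

We first note that buyers of the kind in Theorem~\ref{thm:arms} exist. The full-information Multiplicative Weights buyer with value $v$ pulls arm $i$ with probability proportional to $\exp(\sigma_{i,t-1}(v)/\sqrt T)$. For rewards in $[-1,1]$, this rule has expected regret at most $(\ln(K+1)+\frac12)\sqrt T$ at each value, by rescaling~\cite[Theorem 2.2]{CL06}. An arm that trails another by more than $\gamma T$ through round $t$ has probability at most $\exp((2-\gamma T)/\sqrt T)$. So for large $T$ the buyer is $\gamma$-mean-based with $\gamma=\ln T/\sqrt T$ (compare~\cite[Appendix D]{BMSW18}).

\begin{theorem}[Restatement of Theorem~\ref{thm:arms}]
For every $K\ge1$ and $\eta\in(0,1)$ there is a distribution $\D$ on $\{\eta,1\}$ for which every non-adaptive auction with $K$ nonzero arms earns at most $\frac{K}{K+1-\eta}\Val(\D)T+o(T)$ in expectation from a mean-based buyer with no regret at each value.
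\end{theorem}

\begin{proof}
Give value $1$ the probability $q\in(0,1)$ that solves $q=(1-q)K\eta/(1-\eta)$. Then
\[
\Val(\D)=q+(1-q)\eta=q\cdot\frac{K+1-\eta}{K},
\]
so it suffices to bound the revenue by $qT+o(T)$.

Fix an auction and let $U=\max_i\sigma_{i,T}(1)\ge0$. Since $p_{i,t}\le1-r_{i,t}(1)$, having no regret at value $1$ implies
\begin{equation}\label{eq:high}
R(1)\le T-U+o(T).
\end{equation}

Next let $P_{i,t}=\sum_{\tau\le t}p_{i,\tau}$. Rewards at value $1$ are nonnegative, so $\sigma_{i,t}(1)\le U$ for all $t$. Therefore
\[
\sigma_{i,t}(\eta)=\eta\,\sigma_{i,t}(1)-(1-\eta)P_{i,t}\ \le\ \eta U-(1-\eta)P_{i,t}.
\]
Put $C=(\eta U+\gamma T)/(1-\eta)$. The prices of arm $i$ in the rounds with $P_{i,t}\le C$ add up to at most $C$. In every other round, arm $i$ trails arm $0$ by more than $\gamma T$ at value $\eta$, so it is pulled with probability at most $\gamma$. Summing over the $K$ nonzero arms gives
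\begin{equation}\label{eq:low}
R(\eta)\le K(C+\gamma T)=\frac{K\eta}{1-\eta}\,U+o(T).
\end{equation}
Multiply \eqref{eq:high} by $q$ and \eqref{eq:low} by $1-q$, and add. The terms containing $U$ cancel by the choice of $q$, leaving $qR(1)+(1-q)R(\eta)\le qT+o(T)$.
\end{proof}

\end{document}
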